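\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Zsym}{Z_{\mathrm{sym}}}
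\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Tropical curves of arbitrary valence in abelian surfaces]{Realization of tropical curves of arbitrary valence in abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which immersed tropical curves in a two-dimensional real torus come from smooth curves in a given totally degenerate abelian surface. For 3-valent curves and complex families with monomial periods, Nishinou showed that the answer is a single equation $\sigma=1$. We allow any valence, any period lattice and any characteristic. The equation $\sigma=1$ remains necessary and sufficient unless a 4-valent vertex disconnects the graph. In that case it can fail to be sufficient, and we give the exact additional condition. The method also yields a criterion for rigid 3-valent curves in abelian threefolds.
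\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Realization problem}
The tropicalization of a degenerating curve is a balanced graph, and the realization problem asks which balanced graphs occur. In toric varieties, the basic existence theorems assume that the tropical curve is regular, meaning that it deforms in the expected dimension \cite{M1,NS,T1,CFPU}. In a two-dimensional real torus this assumption never holds.

Nishinou \cite{N} nevertheless solved the problem for 3-valent immersed curves in such a torus. He worked with families of complex tori whose multiplicative periods are monomials in the parameter. In this paper we solve it for all immersed curves, with no restriction on the periods or on the characteristic. Two new difficulties arise.
\begin{enumerate}
\item When higher valence is allowed, the obstruction space is no longer one-dimensional. Moreover, boundary values at a vertex which satisfy the necessary product relation need not be attained by an irreducible rational curve.
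\item For general periods, a curve in the special fiber need not deform. In positive residue characteristic the gluing equations can also be inseparable.
\end{enumerate}

We express realizability as a system of equations in the periods of a Mumford curve. One of the equations follows from the symmetry of the period matrix, provided that Nishinou's invariant $\sigma$ equals one. We then decide exactly when the reductions of the other equations have a solution, and show that they then have one at which they form a complete intersection. Such a solution lifts in every characteristic.

\subsection{Main results}
Let $K$ be an algebraically closed field, complete for a nontrivial valuation $\val\colon K^\times\to\bbR$, with residue field $\Bbbk$. The characteristics of $K$ and $\Bbbk$ are arbitrary. Let $N=\bbZ^n$, let $M$ be its dual, and let $T=N\otimes\mathbb G_m$. Let $\Lambda\subset T(K)$ be any subgroup which $\val$ maps isomorphically onto a full lattice in $N_\bbR$. Put
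\[
X=T^{\an}/\Lambda,\qquad S=N_\bbR/\val(\Lambda).
\]
Every totally degenerate abelian variety over $K$ has this form, but $X$ is not required to be algebraic.

A \emph{parametrized tropical curve} is a map $h\colon\Gamma\to S$ from a finite connected metric graph with at least one edge. It is affine on each oriented edge $e$, with derivative $u_e\in N\setminus\{0\}$, and the outgoing derivatives at each vertex add up to zero. The edge lengths $\ell_e$ and the coordinates of the images of the vertices are assumed to lie in $\val(K^\times)$. The curve is \emph{immersed} if $h$ is locally injective, that is, if the outgoing derivatives at each vertex span distinct rays. In \cite{N} this is part of the definition.

\begin{defin}\label{def:real}
A \emph{realization} of $h$ consists of a smooth projective connected curve $C$ over $K$ of genus $b_1(\Gamma)$, an analytic map $f\colon C^{\an}\to X$, and an isometry of $\Gamma$ with the minimal skeleton of $C^{\an}$ under which $\val\circ f|_\Gamma=h$.
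\end{defin}

This corresponds to the degenerations used in \cite{N}, whose special fibers have rational components and a subdivision of $\Gamma$ as dual graph.

Let $H=H_1(\Gamma,\bbZ)$, and let $h_*\colon H\to H_1(S,\bbZ)=\Lambda$ be the induced map. Define
\[
\lambda\colon H_1(\Gamma,M)=H\otimes M\longrightarrow K^\times,\qquad \lambda(\gamma\otimes m)=\chi^m(h_*\gamma),
\]
where $\chi^m$ is the character of $T$ given by $m$. Since $\val h_*\gamma=\sum_e\gamma_e\ell_eu_e$, every $z\in H_1(\Gamma,M)$ satisfies
\begin{equation}\label{eq:vallambda}
\val\lambda(z)=\sum_e\ell_e\langle z_e,u_e\rangle .
\end{equation}

Now let $n=2$, and identify $N$ with $M$ by $z\mapsto\det(z,\cdot)$. By the balancing condition, $u=(u_e)$ lies in $H_1(\Gamma,N)$. Let $\delta$ be the largest integer dividing all the $u_e$, and put
\[
\sigma(\Gamma)=\lambda(u/\delta).
\]
It has valuation zero by \eqref{eq:vallambda}. For monomial periods it is the complex number $\sigma$ of \cite{N}.

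A vertex $v$ is a \emph{cut vertex} if the topological space $\Gamma\setminus\{v\}$ is disconnected. Summing the balancing conditions over one component shows that the derivatives leading from $v$ into that component add up to zero. Hence a cut vertex has valence at least four. We call a 4-valent cut vertex a \emph{separating crossing}. Such a vertex consists of two strands, with derivatives $\pm u_v$ and $\pm u'_v$, and we put $W_v=|\det(u_v,u_v')|$.

Let $V_\times$ be the set of separating crossings. Pulling the two strands apart at each of them breaks $\Gamma$ into connected tropical curves $\Gamma_0,\dots,\Gamma_q$. Let $\delta_j$ be the number $\delta$ for $\Gamma_j$. Put $\epsilon_{jv}=1$ if $\Gamma_j$ contains the first strand at $v$, $\epsilon_{jv}=-1$ if it contains the second, and $\epsilon_{jv}=0$ otherwise. A bar denotes reduction to $\Bbbk$.

\begin{thm}\label{thm:main}
Let $n=2$, and let $h\colon\Gamma\to S$ be an immersed parametrized tropical curve with vertices of arbitrary valence. Then $h$ is realizable in $X$ if and only if the following two conditions hold.
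\begin{enumerate}
\item[(a)] $\sigma(\Gamma)=1$.
\item[(b)] There are elements $\xi_v\in\Bbbk\setminus\{0,1\}$, for $v\in V_\times$, such that
\[
\overline{\sigma(\Gamma_j)}=\prod_{v\in V_\times}\xi_v^{\,\epsilon_{jv}W_v/\delta_j}\qquad(j=0,\dots,q).
\]
\end{enumerate}
In particular, a curve without separating crossings is realizable if and only if $\sigma(\Gamma)=1$.
\end{thm}

We prove the theorem under the following hypothesis, which every immersed curve satisfies.
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{The derivatives at each vertex of valence at least three span $N_\bbR$,}\\
\text{and $h$ is injective near each cut vertex.}
\end{gathered}
\end{equation}
The spanning condition cannot be dropped, see Remark \ref{rem:flat}. Condition (b) cannot be dropped either, even for monomial periods.

\begin{exa}
Let $\Lambda$ be generated by $(t,\alpha)$ and $(\beta,t)$, where $\val t>0$ and $\val\alpha=\val\beta=0$. Let $\Gamma$ be the figure eight formed by a horizontal and a vertical circle with primitive derivatives. The two circles have invariants $\alpha$ and $\beta^{-1}$, and $\sigma(\Gamma)=\alpha/\beta$. Thus $\Gamma$ is realizable if and only if $\alpha=\beta$ and $\bar\alpha\ne1$. For $\alpha=\beta=1$ the failure can be seen directly: $X$ is a product of two elliptic curves, and a realization would be a smooth curve of genus two with degree one over each of them.
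\end{exa}

The next result returns to the complex analytic setting.

\begin{cor}\label{cor:complex}
Let $K$ be the completed algebraic closure of $\bbC((t))$, and suppose that the coordinates of $\Lambda$ are convergent Laurent series, not necessarily monomials. If $h$ satisfies \eqref{eq:hyp}, \emph{(a)} and \emph{(b)}, then it has a convergent realization. That is, after adjoining a root of $t$, the realization is given by a family of holomorphic maps from compact Riemann surfaces to the tori $(\bbC^\times)^2/\Lambda(t)$ over a punctured disc.
\end{cor}

A 3-valent curve has no cut vertex, so these statements contain the realization theorem of \cite{N}. The sign in the original formulation of that theorem is always $+1$, by Blomme \cite{B1}. For non-monomial periods, (a) is an identity of series and not only of their leading coefficients.

Part of the argument works for every $n$. Consider the saturated sublattices
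\begin{align*}
Z&=\{z\in H_1(\Gamma,M)\mid \langle z_e,u_e\rangle=0\text{ for all }e\},\\
\Zsym&=\Ker\bigl(H\otimes M\to\Sym^2H,\ \ \gamma\otimes m\mapsto\gamma\cdot\langle m,u\rangle\bigr).
\end{align*}
Composing with the maps $\gamma\cdot\gamma'\mapsto\gamma_e\gamma'_e$ shows that $\Zsym\subset Z$.

\begin{thm}\label{thm:higher}
Let $n$ be arbitrary. If $h$ is realizable, then $\lambda$ is trivial on $\Zsym$. The converse holds when $Z=\Zsym$. In particular, it holds when $n=3$, the graph is 3-valent, the $u_e$ span $N_\bbR$, and the only deformations of $h$ of the same combinatorial type are translations.
\end{thm}

We do not obtain a complete criterion for $n\geq3$, and we do not treat the enumeration of realizations.

\subsection{Related works}
The closest earlier result is \cite{N}, where $\sigma$ is introduced and the problem in higher dimensions is raised. Its enumerative consequences were developed by Blomme \cite{B1,B2}, again for 3-valent curves and monomial periods. For non-regular curves in toric varieties, see Speyer \cite{S}, Nishinou \cite{N2} and Cela--Koyama \cite{CK}.

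Uniformization and periods have been used for lifting problems by Speyer \cite{S}, Baker--Rabinoff \cite{BR} and Lang \cite{L}. Our coordinates on Mumford curves are those of Ihara--Nakamura \cite{IN} and Ichikawa \cite{I}, who also computed universal expansions of the periods. The recursion in Lemma \ref{lem:G} is a multiplicative version of the method of successive corrections used for plumbed surfaces, as in \cite{HN}. Lemma \ref{lem:men} is the Menelaus relation of Mikhalkin \cite{M2}. Rational curves with prescribed boundary values are the subject of \cite{GPS}, and bounding dimensions tropically in positive characteristic is an idea of Tyomkin \cite{T2}. The main new work is the analysis of vertices of higher valence and of their gluing in Section \ref{sec:prelog}.

\subsection{Notation}
Analytic spaces are Berkovich spaces. The following symbols are used throughout.

\medskip
\begin{tabular}{p{2.4cm}p{10.6cm}}
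$R$, $\fm$ & The valuation ring of $K$ and its maximal ideal.\\
$a^u$ & The point $u\otimes a$ of $T$, for $u\in N$ and $a$ invertible.\\
$V$, $E$ & The vertices and the edges of $\Gamma$, each edge with a fixed orientation.\\
$F_v$ & The oriented edges leaving $v$. A loop contributes two.\\
$-e$ & The oriented edge opposite to $e$.\\
$H_1(\Gamma,B)$ & The families $(z_e)$ in an abelian group $B$ with $z_{-e}=-z_e$ and $\sum_{e\in F_v}z_e=0$ for all $v$.
\end{tabular}

\section{Mumford curves in analytic tori}\label{sec:periods}

In this section $n$ is arbitrary. We turn realizability into a system of power series equations, and give a criterion for solving such systems.

First suppose that $\Gamma$ is a circle, with derivative $u$ and fundamental class $\gamma$. A realization is then a map from a Tate curve $\mathbb G_m^{\an}/a^\bbZ$ induced by $\zeta\mapsto b\zeta^u$, where $a^u=h_*\gamma$. Such an $a$ exists if and only if $\chi^m(h_*\gamma)=1$ for all $m$ orthogonal to $u$. It is convergent if $\Lambda$ is. This proves all our statements for circles. From now on we erase the 2-valent vertices and assume that every vertex has valence at least three.

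\subsection{Coordinates}
The curve $C$ in Definition \ref{def:real} is a Mumford curve. We use the following classical facts, see \cite{Mu,MD,GP,P}.

\begin{thm}\label{thm:classical}
Let $C$ be a Mumford curve with minimal skeleton $\Gamma$. The universal cover of $C^{\an}$ is an open subset $\Omega\subset\bbP^{1,\an}$, on which $\pi_1(\Gamma)$ acts as a Schottky group. The preimage of $\Gamma$ is the tree spanned by the limit points.

For each $\beta\in H$ there is an invertible analytic function $\theta_\beta$ on $\Omega$, unique up to a scalar, such that $\val\theta_\beta$ has slope $\beta_e$ along every edge over $e$. The ratios $Q(\gamma,\beta)=(\theta_\beta\circ\gamma)/\theta_\beta$ are constant, and define a symmetric bimultiplicative pairing $Q\colon H\times H\to K^\times$.
\end{thm}

Take $x_e\in R$ for each oriented edge, and $y_e=y_{-e}\in K$ for each edge. Call $(x,y)$ \emph{admissible} if $\val y_e=\ell_e$ for all $e$, and the reductions $\bar x_e$, $e\in F_v$, are distinct for each $v$. Let $\zeta_v$ be a coordinate on $\bbP^1$, and put
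\[
\Omega_v=\{|\zeta_v-x_e|>|y_e|\text{ for all }e\in F_v\}\subset\bbP^{1,\an}.
\]
For an edge $e$ from $v$ to $v'$, identify the annuli $|y_e|<|\zeta_v-x_e|<1$ and $|y_e|<|\zeta_{v'}-x_{-e}|<1$ by
\begin{equation}\label{eq:plumb}
(\zeta_v-x_e)(\zeta_{v'}-x_{-e})=y_e .
\end{equation}
The result is a smooth proper curve $C(x,y)$. The complement of the Gauss points of the $\Omega_v$ consists of open discs and of one open annulus of modulus $\ell_e$ for each edge. So $C(x,y)$ is a Mumford curve with skeleton $\Gamma$.

\begin{lem}\label{lem:all}
Every Mumford curve with skeleton $\Gamma$ is isomorphic to some $C(x,y)$, compatibly with the skeleta.
\end{lem}
\begin{proof}
Choose one vertex of the tree in $\Omega$ over each $v$. Choose a coordinate $\zeta_v$ for which it is the Gauss point and no edge of the tree leaves it towards $\infty$. Transport these coordinates to all vertices of the tree by the Schottky group.

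Consider an edge over $e$, with coordinates $\zeta$ and $\zeta'$ at its initial and terminal vertices. Seen from the initial vertex, the point $\zeta'=\infty$ lies in the direction of this edge. So its $\zeta$-coordinate $x_e$ lies in $R$, and $\bar x_e$ is that direction. The function $(\zeta-x_e)(\zeta'-x_{-e})$ has neither zeros nor poles, hence is a constant $y_e$. The distance between the two Gauss points is $\val y_e$, and $\Omega_v$ is the set of points retracting to the open star of the chosen vertex.
\end{proof}

\subsection{The period equation}
Regard $x_e$ and $y_e$ as variables. Let $\cA$ be the ring $\bbZ[x_e]$ with the differences $x_e-x_f$ inverted for distinct $e,f\in F_v$, and let $\cB=\cA[[y_e:e\in E]]$.

\begin{lem}\label{lem:G}
There are unique $\kappa_e\in T(\cB)$ and $G_e(s)\in T(\cB[[s]])$ with $G_e(0)=1$ such that, for all $v$ and $e\in F_v$,
\begin{equation}\label{eq:G}
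\kappa_eG_e(s)=\prod_{f\in F_v\setminus\{e\}}(x_e-x_f+s)^{u_f}\,G_{-f}\Bigl(\frac{y_f}{x_e-x_f+s}\Bigr).
\end{equation}
Modulo the ideal $(y)$, we have $\kappa_e\equiv\prod_{f\ne e}(x_e-x_f)^{u_f}$.
\end{lem}
\begin{proof}
Modulo $(y)$, the right side does not involve the $G_f$. Modulo $(y)^{j+1}$, it depends only on the $G_f$ modulo $(y)^j$. It determines $\kappa_e$ by setting $s=0$, and then $G_e$. The lemma follows by induction on $j$.
\end{proof}

Put $c_e=y_e^{u_e}\kappa_e/\kappa_{-e}$. For $z\in H_1(\Gamma,M)$, put
\begin{equation}\label{eq:c}
c(z)=\prod_{e\in E}\chi^{z_e}(c_e)=\prod_{e\in E}y_e^{\langle z_e,u_e\rangle}\cdot\prod_{v\in V}\prod_{e\in F_v}\chi^{z_e}(\kappa_e).
\end{equation}

\begin{prop}\label{prop:period}
At every admissible $(x,y)$, the homomorphism $c$ is trivial on $\Zsym$. The curve $h$ is realizable if and only if $c=\lambda$ at some admissible $(x,y)$.
\end{prop}
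\begin{proof}
Fix an admissible $(x,y)$. The coordinates of $G_e$ become series in $1+sR[[s]]$, so they have absolute value one on the open unit disc. Hence
\[
\Theta_v=\prod_{f\in F_v}(\zeta_v-x_f)^{u_f}\,G_{-f}\Bigl(\frac{y_f}{\zeta_v-x_f}\Bigr)
\]
is an analytic map $\Omega_v\to T^{\an}$. It is regular at $\infty$ by the balancing condition. Its valuation is zero at the Gauss point and has derivative $u_e$ along $e$.

On the annulus of an edge $e$ from $v$ to $v'$, write $s=\zeta_v-x_e$ and $s'=\zeta_{v'}-x_{-e}$, so that $ss'=y_e$. By \eqref{eq:G},
\[
\Theta_v=\kappa_e\,s^{u_e}G_e(s)G_{-e}(s'),\qquad
\Theta_{v'}=\kappa_{-e}\,(s')^{-u_e}G_e(s)G_{-e}(s').
\]
Therefore $\Theta_v=c_e\Theta_{v'}$. It follows that constant multiples of the functions $\chi^m(\Theta_v)$ glue to an invertible function on $\Omega$ with slopes $\langle m,u\rangle$. Theorem \ref{thm:classical} gives
\begin{equation}\label{eq:cQ}
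c(\gamma\otimes m)=Q(\gamma,\langle m,u\rangle).
\end{equation}
The first assertion follows from the symmetry of $Q$.

Suppose that $f$ is a realization. By Lemma \ref{lem:all}, its source is some $C(x,y)$. It lifts to $\tilde f\colon\Omega\to T^{\an}$ with $\tilde f\circ\gamma=(h_*\gamma)\tilde f$. The function $\chi^m(\tilde f)$ has slopes $\langle m,u\rangle$, so $\lambda(\gamma\otimes m)=Q(\gamma,\langle m,u\rangle)$. Thus $c=\lambda$ by \eqref{eq:cQ}.

Conversely, suppose that $c=\lambda$. Choose lifts $p_v\in N_\bbR$ of the points $h(v)$, and define $\lambda_e\in\Lambda$ by $p_v+\ell_eu_e=p_{v'}+\val\lambda_e$. Then $h_*\gamma=\prod_e\lambda_e^{\gamma_e}$, so the cochains $(c_e)$ and $(\lambda_e)$ agree on all cycles. Hence there are $b_v\in T(K)$ with $b_vc_e=\lambda_eb_{v'}$. Taking valuations shows that $\val b_v-p_v$ is independent of $v$, and a common rescaling makes it zero. The maps $b_v\Theta_v$ agree modulo $\Lambda$ on the annuli, and glue to a realization.
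\end{proof}

\subsection{A lifting criterion}
The following substitute for Hensel's lemma does not require separability.

\begin{lem}\label{lem:hensel}
Let $D\subset R$ be a complete noetherian local subring with maximal ideal $D\cap\fm$. Let $\Phi_1,\dots,\Phi_k\in D[[w_1,\dots,w_d]]$ be non-units such that $\dim\Bbbk[[w]]/(\bar\Phi_1,\dots,\bar\Phi_k)\le d-k$. Then they have a common zero in $\fm^d$ whose coordinates are integral over $D$.
\end{lem}
\begin{proof}
The dimension is unchanged if $\Bbbk$ is replaced by the residue field of $D$. So we can add further equations and assume that $k=d$. The homomorphism $D[[w']]\to D[[w]]$, $w_i'\mapsto\Phi_i$, is then finite. It is injective, since both rings are domains of the same dimension.

As $K$ is algebraically closed, the map $D[[w']]\to D\subset K$ with $w'\mapsto0$ extends to a homomorphism $\psi\colon D[[w]]\to K$. Its image is finite over $D$, hence lies in $R$. The prime $\psi^{-1}(\fm)$ lies over the maximal ideal of $D[[w']]$, so it is maximal. Thus $a_i=\psi(w_i)\in\fm$. On the ideal $(w)^j$ we have $|\psi|\le\max_i|a_i|^j$, so $\psi$ is evaluation at $(a_i)$.
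\end{proof}

Every finite subset of $R$ lies in such a ring $D$. Indeed, localize the subring it generates at its intersection with $\fm$. The maximal ideal is finitely generated, so the inclusion into $R$ extends to the completion, and we take the image.

For the next statement, let $U=\Spec A$ be any principal open subset of $\mathbb A^d_\bbZ$, and let $L$ be a lattice. Suppose given homomorphisms
\[
\alpha\colon L\to\bbZ^r,\qquad P_0\colon L\to A[[y_1,\dots,y_r]]^\times .
\]
Put $P(l)=y^{\alpha(l)}P_0(l)$ and $L_0=\Ker\alpha$. Setting $y=0$ defines a morphism $\bar P\colon U_\Bbbk\to\Hom(L_0,\Bbbk^\times)$.

\begin{prop}\label{prop:lift}
Let $\ell_1,\dots,\ell_r\in\val(K^\times)$ be positive, and let $\tau\colon L\to K^\times$ be a homomorphism with $\val\tau(l)=\langle\alpha(l),\ell\rangle$. Suppose that the fiber of $\bar P$ over $\overline{\tau|_{L_0}}$ has a closed point at which its dimension is at most $d-\rk L_0$. Then there are $x\in U(R)$ and $y\in K^r$ with $\val y_i=\ell_i$ at which $P=\tau$.
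\end{prop}
\begin{proof}
Choose $\pi_i$ of valuation $\ell_i$ and write $y_i=\pi_i\eta_i$. The equations become
\begin{equation}\label{eq:unit}
\eta^{\alpha(l)}P_0(l)(x,\pi\eta)=\tau(l)\pi^{-\alpha(l)},
\end{equation}
where $l$ runs over a basis of $L$. The right sides are units of $R$.

Reduce modulo $\fm$. Since $\Bbbk^\times$ is divisible, the reduced system can be solved for $\eta\in(\Bbbk^\times)^r$ exactly when $x$ lies in the given fiber. The solutions $\eta$ then form a set of dimension $r-\rk\alpha(L)$. So the reduced system has a solution at which its local dimension is at most $d+r-\rk L$.

Lift this solution to a point with coordinates in $R$. Choose $D$ containing these coordinates, the $\pi_i$ and the right sides of \eqref{eq:unit}. Expand \eqref{eq:unit} around the point, and apply Lemma \ref{lem:hensel}.
\end{proof}

If $L_0=0$, the hypothesis only asks that $U_\Bbbk$ be nonempty.

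\section{Pre-log curves in the special fiber}\label{sec:prelog}

In this section $n=2$, the curve $h$ satisfies \eqref{eq:hyp}, and varieties are defined over $\Bbbk$. We solve the reduction of the equations $c(z)=\lambda(z)$, $z\in Z$. The result is Theorem \ref{thm:prelog}.

Here is the plan. The boundary values of a rational curve at a vertex $v$ form a point of a torus $\bbT_v$, and the gluing conditions define a coset in $\prod_v\bbT_v$. Only a dense subset of $\bbT_v$ is known to be attained. This suffices if $v$ is not a cut vertex, because the coset then projects onto $\bbT_v$. At a cut vertex the projection is smaller, and we need the more precise Propositions \ref{prop:open} and \ref{prop:cut}.

\subsection{Boundary values at a vertex}
Fix a vertex $v$ of valence $d$, and write $I=F_v$. Put
\[
Z_v=\Bigl\{z\in N^I\Bigm|\sum_iz_i=0,\ z_i\in\bbQ u_i\Bigr\},\qquad Z_v^0=Z_v\cap\bbQ\,(u_i)_{i\in I}.
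\]
The lattice $L_v=Z_v/Z_v^0$ has rank $d-3$. Let $\bbT_v=\Hom(L_v,\Bbbk^\times)$, and let $\Conf_v\subset\mathbb A^I$ be the space of distinct points $(x_i)$. For $z\in Z_v$, define
\begin{equation}\label{eq:mu}
\mu_v(z)=(-1)^{\sum_iz_i^1u_i^2}\prod_{i\ne j}(x_i-x_j)^{\det(z_i,u_j)}.
\end{equation}
The superscripts $1,2$ denote coordinates in $N=\bbZ^2$, and the product runs over ordered pairs. Up to sign, these are the translation invariant monomials in the points where the curve $\zeta\mapsto\prod_i(\zeta-x_i)^{u_i}$ meets the toric boundary.

\begin{lem}\label{lem:men}
We have $\mu_v(z)=1$ for $z\in Z_v^0$. Hence \eqref{eq:mu} defines a morphism $\mu_v\colon\Conf_v\to\bbT_v$.
\end{lem}
\begin{proof}
For such $z$, the number $\det(z_i,u_j)=z_i^1u_j^2-z_j^1u_i^2$ is antisymmetric in $i,j$. The pair $\{i,j\}$ therefore contributes the sign $(-1)^{z_i^1u_j^2+z_j^1u_i^2}$. The total exponent of $-1$ is $\sum_{i,j}z_i^1u_j^2=0$.
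\end{proof}

\begin{lem}\label{lem:dom}
The morphism $\mu_v$ is dominant.
\end{lem}
\begin{proof}
Given a tree with ends labelled by $I$ and an oriented edge $e$ of it, let $u_e$ and $z_e$ be the sums of the $u_i$ and of the $z_i$ over the ends ahead of $e$. We claim that there is a 3-valent tree in which the three vectors $u_e$ at each vertex are pairwise independent. This is clear for $d=3$. For $d\ge4$, it suffices by induction to find two independent vectors whose replacement by their sum leaves a spanning family. Try any independent $u_a,u_b$. If they fail, all the other vectors lie on $\bbR(u_a+u_b)$, and then $u_a$ together with one of those works.

Give the bounded edges of this tree lengths $l_e$ which are linearly independent over $\bbQ$, and choose a root. In the field of Hahn series $\Bbbk((t^\bbR))$, choose $x_i$ such that $\val(x_i-x_j)$ is the length of the common part of the paths from the root to the ends $i$ and $j$. Then
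\[
\val\mu_v(z)=\sum_el_e\det(z_e,u_e).
\]
If this vanishes, each $z_e$ is a multiple of $u_e$. The three factors at each vertex of the tree must agree, so $z\in Z_v^0$. Thus distinct elements of $L_v$ give distinct valuations, and no nonzero regular function on $\bbT_v$ vanishes at $\mu_v(x)$.
\end{proof}

\begin{prop}\label{prop:open}
Suppose that the $u_i$ span distinct rays. Then every nonempty fiber of $\mu_v$ has pure dimension three, and $\mu_v$ is open.
\end{prop}
\begin{proof}
Let $B$ be an irreducible component of a fiber, with function field $F$. We show that all cross-ratios of the $x_i$ are constant on $B$. Then $\dim B\le3=\dim\Conf_v-\dim\bbT_v$. So $\mu_v$ is an equidimensional morphism of smooth varieties, hence flat and open.

Write the $\bbQ$-vector space $\mathcal V=(F^\times/\Bbbk^\times)\otimes\bbQ$ additively. For $i\neq j$, let $a_{ij}=a_{ji}\in\mathcal V$ be the class of $x_i-x_j$, and put $k_i=\sum_{j\ne i}a_{ij}u_j\in\mathcal V\otimes N$. Since $\mu_v$ is constant on $B$, we have $\sum_i\det(z_i,k_i)=0$ for all $z\in Z_v$. For this pairing, the orthogonal of $Z_v$ in $N_\bbQ^I$ is the sum of the diagonal and $\bigoplus_i\bbQ u_i$. Hence there are $p\in\mathcal V\otimes N$ and $a_{ii}\in\mathcal V$ such that
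\begin{equation}\label{eq:diag}
p+\sum_{j\in I}a_{ij}u_j=0\qquad\text{for all }i\in I.
\end{equation}
We claim that every discrete valuation $\nu$ of $F$ which is trivial on $\Bbbk$ satisfies
\begin{equation}\label{eq:ineq}
\nu(a_{ii}+a_{jj}-2a_{ij})\ge0 .
\end{equation}
A rational function without poles on a normal projective model of $B$ is constant. So the claim gives $2a_{ij}=a_{ii}+a_{jj}$. The class $a_{ij}+a_{kl}-a_{ik}-a_{jl}$ of any cross-ratio then vanishes, as required.

To prove \eqref{eq:ineq}, apply $\nu$ to all the $a_{ij}$ and to $p$, keeping the same letters. Let $\cT$ be the metric tree spanned by the $x_i$ in the Berkovich line for $\nu$. Its points are the discs $[i,r]=\{\nu(\zeta-x_i)\ge r\}$ with $r\ge\min_{j\neq k}a_{jk}$, and it has one infinite end for each $i$. Define $\phi\colon\cT\to N_\bbR$ by
\[
\phi([i,r])=p+ru_i+\sum_{j\ne i}\min(r,a_{ij})u_j .
\]
Its derivative $\phi'$ along an edge is the sum of the $u_j$ over the ends ahead, so $\phi$ is balanced. By \eqref{eq:diag}, we have $\phi([i,r])=(r-a_{ii})u_i$ for large $r$.

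The quantity $\det(\phi,\phi')$ is constant along each edge, is balanced at each vertex, and vanishes on the ends. As $\cT$ is a tree, it vanishes everywhere. Hence each connected component of $\{\phi\ne0\}$ is mapped into a single ray. Let $\cT_i$ be the component containing $[i,r]$ for large $r$. Since the rays are distinct, the $\cT_i$ are pairwise disjoint, and each has exactly one infinite end.

On $\cT_i$, write $\phi=\psi u_i$. The function $\psi$ is positive and balanced, tends to zero at the boundary, and has slope one far along the infinite end. Its inward slopes at the boundary are therefore positive and add up to one. Its slope on any edge, taken towards the infinite end, is a partial sum of them. Thus $|\psi'|\le1$.

For $i\ne j$ and large $r$, the path from $[i,r]$ to $[j,r]$ has length $2r-2a_{ij}$. By the bound on slopes, it spends length at least $r-a_{ii}$ in $\cT_i$, and at least $r-a_{jj}$ in $\cT_j$. This proves \eqref{eq:ineq}.
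\end{proof}

\subsection{Cut vertices}
The components of $\Gamma\setminus\{v\}$ give a partition $I=I_1\sqcup\dots\sqcup I_r$ with $\sum_{i\in I_k}u_i=0$ for each $k$. Let
\[
Z_v^{\cut}=\{z\in Z_v\mid\text{there are $\rho_1,\dots,\rho_r\in\bbQ$ with $z_i=\rho_ku_i$ for $i\in I_k$}\}.
\]
Then $L_v^{\cut}=Z_v^{\cut}/Z_v^0$ is a saturated sublattice of $L_v$ of rank $r-1$. In this subsection $v$ is a cut vertex, so $r\ge2$ and the $u_i$ span distinct rays.

Suppose first that $d=4$. Write $I_1=\{a,a'\}$ and $I_2=\{b,b'\}$ for the first and second strands, labelled so that $\det(u_a,u_b)=W_v$. Then $L_v^{\cut}=L_v$, and \eqref{eq:mu} becomes
\begin{equation}\label{eq:cross}
\mu_v(z)=\xi_v^{(\rho_1-\rho_2)W_v},\qquad
\xi_v=\frac{(x_a-x_b)(x_{a'}-x_{b'})}{(x_a-x_{b'})(x_{a'}-x_b)} .
\end{equation}
The values of the cross-ratio $\xi_v$ are exactly the elements of $\Bbbk\setminus\{0,1\}$. This is the origin of condition (b). We now show that no value is omitted when $d\ge5$.

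\begin{lem}\label{lem:cycle}
Let $d\ge5$. After renumbering the parts, there are distinct $a_k,b_k\in I_k$, for $k\in\bbZ/r\bbZ$, such that the numbers $\Delta_k=\det(u_{b_k},u_{a_{k+1}})$ are nonzero and all have the same sign.
\end{lem}
\begin{proof}
If $i\notin I_k$, the line $\bbR u_i$ contains at most one vector of $I_k$. The part $I_k$ has at least two vectors and their sum is zero, so it has vectors strictly on both sides of this line. We distinguish three cases.

\emph{Case 1: every part has two elements.} Then $r\ge3$, and the parts span distinct lines. Three pairwise independent vectors satisfy a linear relation with nonzero coefficients. So we can choose $b_k\in I_k$ such that the $u_{b_k}$ do not lie in a closed half-plane. Number them counterclockwise, and let $a_k$ be the other element of $I_k$. Then $\Delta_k=-\det(u_{b_k},u_{b_{k+1}})<0$.

\emph{Case 2: some part $I_1$ has at least three vectors off the line $\bbR u_a$, for some $a\notin I_1$.} There is a sign $\varepsilon$ such that $\varepsilon\det(u_i,u_a)>0$ for at least two $i\in I_1$. Number the parts so that $a\in I_2$, and put $a_2=a$. For $k=2,\dots,r$ in turn, choose $b_k\in I_k\setminus\{a_k\}$, and then $a_{k+1}\in I_{k+1}$ with $\varepsilon\Delta_k>0$. Finally, let $b_1$ be one of the two indices above which differs from $a_1$.

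\emph{Case 3: neither of the above.} Then some part $I_1$ has exactly three vectors, and every other vector points opposite to one of them. The other vectors are thus pairwise independent and at most three in number. Since each part has sum zero, they form a single part $I_2$ with three elements. Take distinct $i,j\in I_1$, with opposites $i',j'\in I_2$, and put $(b_1,a_2,b_2,a_1)=(i,j',i',j)$. Both $\Delta_1$ and $\Delta_2$ have the sign of $-\det(u_i,u_j)$.
\end{proof}

\begin{prop}\label{prop:cut}
If $d\ge5$, the composition $\Conf_v\to\bbT_v\to\Hom(L_v^{\cut},\Bbbk^\times)$ is surjective.
\end{prop}
\begin{proof}
Let $\tau\in\Hom(L_v^{\cut},\Bbbk^\times)$. By the Nullstellensatz, it suffices to find a point over $\tau$ with coordinates in the completed algebraic closure $K'$ of $\Bbbk((t))$.

Take $a_k,b_k$ as in Lemma \ref{lem:cycle}, and substitute $x_{a_{k+1}}=x_{b_k}+y_k$. Let $\Spec A$ be the configuration space, over $\bbZ$, of the points $x_i$ with $i\notin\{a_1,\dots,a_r\}$. Every difference $x_i-x_j$ is either some $\pm y_k$ or a unit of $A[[y]]$. So, for $z\in Z_v^{\cut}$, the function $\mu_v(z)$ is a unit of $A[[y]]$ times $y^{\alpha(z)}$, where
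\[
\alpha(z)_k=(\rho_k-\rho_{k+1})\Delta_k .
\]
The map $\alpha$ is injective on $L_v^{\cut}$. Put $\ell_k=1/|\Delta_k|$. As the $\Delta_k$ have the same sign,
\[
\langle\alpha(z),\ell\rangle=\pm\sum_k(\rho_k-\rho_{k+1})=0=\val\tau(z).
\]
Proposition \ref{prop:lift}, applied over $K'$ with $L=L_v^{\cut}$ and $L_0=0$, gives the required point.
\end{proof}

\subsection{Gluing}
Under the identification of $N$ with $M$, the lattice $Z$ consists of the $z\in H_1(\Gamma,N)$ with $z_e=\rho_eu_e$ for some rational numbers $\rho_e=\rho_{-e}$. We call these the \emph{ratios} of $z$. Put $Z^0=\bbZ\,u/\delta$. Each $z\in Z$ restricts to an element of $Z_v$, which we denote by the same letter.

\begin{defin}
A \emph{pre-log configuration} is a point of $\prod_v\Conf_v$ at which
\begin{equation}\label{eq:prelog}
\prod_{v\in V}\mu_v(z)=\overline{\lambda(z)}\qquad\text{for all }z\in Z.
\end{equation}
\end{defin}

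These are the gluing conditions for the components of a pre-log curve in the sense of \cite{NS,N}, after the translations of the components have been eliminated.

\begin{thm}\label{thm:prelog}
A pre-log configuration exists if and only if condition \emph{(b)} of Theorem \ref{thm:main} holds. In that case there is one at which the locus \eqref{eq:prelog} has codimension $\rk Z-1$ in $\prod_v\Conf_v$.
\end{thm}
\begin{proof}
Let $z^{(j)}\in Z$ be equal to $u/\delta_j$ on $\Gamma_j$ and to zero elsewhere, so that $\lambda(z^{(j)})=\sigma(\Gamma_j)$. At a vertex $v\notin V_\times$, it restricts to an element of $Z_v^0$. By Lemma \ref{lem:men} and \eqref{eq:cross}, equation \eqref{eq:prelog} for $z^{(j)}$ is the $j$-th equation of (b). This proves necessity.

Conversely, let $(\xi_v)$ satisfy (b). Since $u/\delta=\sum_j(\delta_j/\delta)z^{(j)}$ and $\sum_j\epsilon_{jv}=0$, we get $\overline{\sigma(\Gamma)}=1$. So $\bar\lambda$ is a character of $Z/Z^0$. As $\Gamma$ is connected, restriction embeds $Z/Z^0$ in $\bigoplus_vL_v$. Dually, we have a surjection of tori
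\[
\Pi\colon\prod_v\bbT_v\longrightarrow\Hom(Z/Z^0,\Bbbk^\times).
\]
The pre-log configurations form the preimage of $\Pi^{-1}(\bar\lambda)$ under $\prod_v\mu_v$.

\emph{Step 1: a component of $\Pi^{-1}(\bar\lambda)$.} For $v\in V_\times$, let $\tau_v\in\bbT_v$ be the point given by $\xi_v$ in \eqref{eq:cross}. It lies in the image of $\mu_v$. These points define a character of $\bigoplus_{v\in V_\times}L_v$.

Suppose that the class of $z\in Z$ lies in this subgroup. Then the ratios of $z$ agree at each vertex outside $V_\times$. They always agree along each strand of a separating crossing. So they are constant on each $\Gamma_j$, and $z$ is an integral combination of the $z^{(j)}$. By (b), our character and $\bar\lambda$ therefore agree on the intersection of their domains. Since $\Bbbk^\times$ is divisible, they have a common extension to $\bigoplus_{v\in V}L_v$. Let $Y$ be the irreducible component of $\Pi^{-1}(\bar\lambda)$ through this point.

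\emph{Step 2: the projections of $Y$.} The variety $Y$ is a coset of the subtorus whose annihilator is the saturation of $Z/Z^0$ in $\bigoplus_vL_v$. We claim that this saturation meets $L_v$ in $L_v^{\cut}$. Both are saturated in $L_v$, so we may work over $\bbQ$. An element of $Z_\bbQ$ vanishes in $L_{v'}\otimes\bbQ$ for all $v'\ne v$ exactly when its ratios are constant on each component of $\Gamma\setminus\{v\}$. These constants can be chosen freely, because each part $I_k$ has sum zero. This proves the claim. Hence the projection $Y_v$ of $Y$ to $\bbT_v$ is a whole fiber of $\bbT_v\to\Hom(L_v^{\cut},\Bbbk^\times)$.

\emph{Step 3: conclusion.} Choose a dense open subset $U_v\subset\bbT_v$ over which the fibers of $\mu_v$ are nonempty of dimension three. This is possible by Lemma \ref{lem:dom}. At a cut vertex, Proposition \ref{prop:open} allows us to take the whole image of $\mu_v$, and we do so. Then $Y_v$ meets $U_v$ for every $v$:
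\begin{itemize}
\item if $v$ is not a cut vertex, then $Y_v=\bbT_v$;
\item if $v$ is a cut vertex of valence at least five, this is Proposition \ref{prop:cut};
\item if $v\in V_\times$, then $Y_v=\{\tau_v\}\subset U_v$.
\end{itemize}
Since $Y$ is irreducible, it meets $\prod_vU_v$. Any point of $\prod_v\Conf_v$ over this intersection is a pre-log configuration. Near it, the locus \eqref{eq:prelog} has dimension at most
\[
\dim\Ker\Pi+3|V|=\dim\prod_v\Conf_v-\rk(Z/Z^0).
\]
Equality holds because the locus is defined by $\rk(Z/Z^0)$ equations.
\end{proof}

\section{Lifting to the generic fiber: Proofs of the main results}

\subsection{Surfaces}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We assume only \eqref{eq:hyp}. For $z\in Z$, formula \eqref{eq:c} and Lemma \ref{lem:G} show that $c(z)$ is a unit of $\cB$, and that
\begin{equation}\label{eq:const}
c(z)\equiv\prod_{v\in V}\ \prod_{\substack{e,f\in F_v\\ e\ne f}}(x_e-x_f)^{\det(z_e,u_f)}=\prod_{v\in V}\mu_v(z)\pmod{(y)}.
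\end{equation}
The signs in \eqref{eq:mu} cancel, because $e$ and $-e$ contribute the same sign. Moreover, $u/\delta$ lies in $\Zsym$. Indeed, if $u^1,u^2\in H$ are the coordinates of $u$, the image of $u$ in $\Sym^2H$ is $u^1\cdot u^2-u^2\cdot u^1=0$.

Suppose that $h$ is realizable. By Proposition \ref{prop:period}, we have $c=\lambda$ at some admissible $(x,y)$, and $\sigma(\Gamma)=c(u/\delta)=1$. By \eqref{eq:const}, the point $\bar x$ is a pre-log configuration. So (b) holds by Theorem \ref{thm:prelog}.

Conversely, assume (a) and (b). The vector $u/\delta$ is primitive, so we can write $H_1(\Gamma,M)=Z^0\oplus L$. Apply Proposition \ref{prop:lift} with
\[
A=\cA,\qquad P=c|_L,\qquad \tau=\lambda|_L,\qquad \alpha(z)=(\langle z_e,u_e\rangle)_{e\in E}.
\]
The condition on valuations is \eqref{eq:vallambda}. We have $L_0=L\cap Z\cong Z/Z^0$. By \eqref{eq:const}, Lemma \ref{lem:men} and (a), the relevant fiber of $\bar P$ is the locus of pre-log configurations. Theorem \ref{thm:prelog} provides a point at which it has the required dimension.

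We obtain an admissible $(x,y)$ at which $c=\lambda$ on $L$. On $Z^0$ both sides are trivial, by Proposition \ref{prop:period} and by (a). Hence $c=\lambda$, and $h$ is realizable.
\end{proof}

\begin{rem}\label{rem:flat}
Without the spanning condition, realizability can depend on the edge lengths, as in Speyer's well-spacedness condition \cite{S}. Let $\Bbbk$ have characteristic zero. Take a 3-valent immersed curve with $\sigma=1$ which has an edge of derivative $(2,0)$. Replace a middle segment of that edge by two parallel edges $f,f'$ of derivative $(1,0)$. Let $e_1,e_2$ be the remaining segments, oriented towards the new cycle, and assume that $\ell_{e_1}<\ell_{e_2}$. The new curve has $\sigma=1$ and no cut vertex.

Let $z=(f-f')\otimes m$, where $m$ is the second coordinate function on $N$. Then $\lambda(z)=1$. Put $J=(y_{e_1},y_{e_2})$. By \eqref{eq:G}, the series $\chi^m(G_{\pm f})$ and $\chi^m(G_{\pm f'})$ are congruent to $1$ modulo $J$. Hence
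\[
c(z)\equiv1+a_1y_{e_1}+a_2y_{e_2}\pmod{J\cdot(y)},\qquad a_1,a_2\in\cA .
\]
With $f,f'$ leaving the endpoint of $e_1$, the coefficient $a_1$ is the product of $(x_f-x_{-e_1})^{-1}-(x_{f'}-x_{-e_1})^{-1}$ and the coefficient of $s$ in $\chi^m(G_{e_1})|_{y=0}$. By \eqref{eq:G}, this is a nonzero integer times a unit of $\cA$. So $\val(c(z)-1)=\ell_{e_1}$ at every admissible point, and the curve is not realizable.
\end{rem}

\subsection{Convergence}
\begin{proof}[Proof of Corollary \ref{cor:complex}]
Let $x^0$ be the complex pre-log configuration used above. We first show that $\kappa_e$ and $G_e$ converge near $(x,y,s)=(x^0,0,0)$. Choose $r>0$ with $|x_e^0-x_f^0|>5r$ for distinct $e,f\in F_v$, and assume that $|x_e-x_e^0|<r$ and $|y_e|<\varepsilon r^2$ for all $e$.

Consider the Banach space of families $(g_e)$ of bounded holomorphic maps from $\{|s|<r\}$ to $N_\bbC$ which vanish at $0$. In terms of $g_e=\log G_e$, equation \eqref{eq:G} reads $g=g^0+\mathcal Lg$, where
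\begin{align*}
g^0_e(s)&=\sum_{f\ne e}u_f\log\Bigl(1+\frac{s}{x_e-x_f}\Bigr),\\
(\mathcal Lg)_e(s)&=\sum_{f\ne e}\Bigl(g_{-f}\Bigl(\frac{y_f}{x_e-x_f+s}\Bigr)-g_{-f}\Bigl(\frac{y_f}{x_e-x_f}\Bigr)\Bigr).
\end{align*}
By the Schwarz lemma, $\|\mathcal L\|$ is at most $\varepsilon$ times the largest valence. For small $\varepsilon$, the series $\sum_k\mathcal L^kg^0$ converges uniformly to a solution which is holomorphic in $(x,y,s)$. Its expansion satisfies the recursion of Lemma \ref{lem:G}, so it is the formal solution.

In the proof of Proposition \ref{prop:lift}, take $\pi_e=t^{\ell_e}$, constant lifts, and $D=\bbC[[t^{1/k}]]$ for a suitable $k$. The equations \eqref{eq:unit} are then convergent in $t^{1/k}$ and the unknowns. Their solution is integral over $D$, so it lies in $\bbC[[t^{1/k}]]$ after enlarging $k$. Artin's theorem \cite{A} states that a formal solution of convergent equations can be approximated to any order by convergent solutions. So there is a convergent admissible $(x(t),y(t))$ with $c=\lambda$ on $L$, and hence on all of $H_1(\Gamma,M)$.

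For small $t\ne0$, glue the complex domains $\{|\zeta_v-x_e|>|y_e|/r\text{ for all }e\in F_v\}$ by \eqref{eq:plumb}, along the annuli $|y_e|/r<|\zeta_v-x_e|<r$. This is the usual plumbing family, which extends over $t=0$ as a family of stable curves. The points $b_v$ in the proof of Proposition \ref{prop:period} can be taken convergent, by starting from $t^{p_v}$ at one vertex and solving along a spanning tree. The maps $b_v\Theta_v$ are holomorphic and satisfy the same gluing identities as before. They define the required family.
\end{proof}

\subsection{Higher dimensions}
\begin{proof}[Proof of Theorem \ref{thm:higher}]
Necessity follows from Proposition \ref{prop:period}. Suppose that $Z=\Zsym$ and that $\lambda$ is trivial on it. Write $H_1(\Gamma,M)=Z\oplus L$. Proposition \ref{prop:lift} applies to $c|_L$ and $\lambda|_L$ with $L_0=0$. It gives an admissible point at which $c=\lambda$ on $L$. Both are trivial on $Z$, so $h$ is realizable.

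For the last assertion, let $g=b_1(\Gamma)$, so that $|E|=3g-3$. The lattice $Z$ is the kernel of $\alpha\colon H_1(\Gamma,M)\to\bbZ^E$. The kernel of the transpose of $\alpha_\bbR$ consists of the variations of the edge lengths which preserve all the sums $\sum_e\gamma_e\ell_eu_e$. These are the deformations of $h$ modulo translations, so this kernel is zero. Hence $\rk Z=3g-(3g-3)=3$.

Since the $u_e$ span $N_\bbR$, the map $m\mapsto\langle m,u\rangle$ is injective. The elements $\langle m,u\rangle\otimes m'-\langle m',u\rangle\otimes m$ therefore generate a subgroup of $\Zsym$ of rank three. As $\Zsym$ is saturated, it equals $Z$.
\end{proof}

\end{document}
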